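# On the Rate of State-Space Collapse for SRPT in Many-Server Queues with Impatient Customers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Ibrahim showed that, as the arrival rate $\lambda$ grows, the overloaded $M/GI/s+GI$ queue under shortest-remaining-processing-time (SRPT) scheduling behaves like a two-class priority queue. Their coupling bounds the gap between the throughput and its fluid upper bound by $O(\lambda^{1/2})$. We determine the true order of this gap when the service-time density is continuous and positive at the class threshold. If the patience hazard rate is bounded above and away from zero, the gap is $\Theta(\lambda^{1/3})$, and the two-class description fails for a fraction $\Theta(\lambda^{-1/3})$ of customers. In that case no policy has a gap of smaller order, even if it knows all future arrivals and service times. For arbitrary patience times, the gap is $O(\lambda^{1/3}\log\lambda)$, and this order is attained when customers have no patience.

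## 1. Introduction

We consider a large service system in which demand exceeds capacity, service requirements are known on arrival, and waiting customers may leave. The scheduling policy then decides who is served at all. Dong and Ibrahim [5] proved that SRPT makes this decision, in the many-server limit, through a threshold $\tau$. Customers whose service times are below $\tau$ are served without delay, and the others abandon. Consequently, the throughput is $\lambda G(\tau)-o(\lambda)$, where $G$ is the service-time distribution. No policy exceeds $\lambda G(\tau)$.

Their theorem gives no rate. Its proof compares SRPT with a critically loaded Erlang loss system, whose blocking probability is of order $\lambda^{-1/2}$, and so bounds the throughput gap by $O(\lambda^{1/2})$. Combined with Proposition 1 below, this bounds the fraction of customers who violate the threshold rule by $O(\lambda^{-1/4})$. We know of no sharper estimates in the literature.

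**What do we prove?** We replace these two bounds by $\lambda^{1/3}$ and $\lambda^{-1/3}$ when the patience hazard rate is bounded. For arbitrary patience times, we lose only logarithmic factors. We obtain corresponding rates for the waiting times. When the hazard rate is also bounded away from zero, we prove matching lower bounds. The lower bound on the gap applies to all policies, so SRPT is optimal in the order of its gap.

**Where is the difficulty?** A comparison system with a fixed threshold loses order $\lambda^{1/2}$, so a better bound must follow the random threshold that SRPT actually uses. That threshold has a long memory. A freed server typically takes a job of length close to $\tau$, so a surplus of completions tends to recur $\tau$ time units later.

Heuristically, these echoes reach size $\sqrt{\lambda H}$ over a period of length $H$. Removing them costs throughput at rate $\sqrt{\lambda/H}$. Tolerating them displaces the threshold by $\sqrt{H/\lambda}$, which costs throughput at rate $H$. The two costs balance at $H=\lambda^{1/3}$. Our lower bound makes this precise through one Fourier coefficient of the system state. Our upper bounds use an exponential supermartingale and a random shortest-path problem.

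**Literature review.** SRPT is optimal for mean sojourn time with one server [12], and asymptotically so in heavy traffic with a fixed number of servers [9]. With abandonment, the closest works are [5] and its nonpreemptive counterpart [6]. Some overloaded models are much closer to their fluid approximations than ours. The error is $O(1)$ for the first-come-first-served queue in [1], and $\Theta(\log\lambda)$ for the admission control problem with finitely many classes in [13]. With two classes, lookahead reduces the latter to $O(1)$ [2].

Without patience, SRPT is the greedy interval-scheduling rule shown to be optimal in [3, 8]. Proposition 2 is a dual form of that fact which allows for waiting. The multiscale argument in Appendix A.1 follows ideas of Leighton and Shor [10] and Ding and Wirth [4], and uses the dyadic decomposition of Otto, Palmieri and Wagner [11]. Proposition 3 relies on a theorem from [11].

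**Paper organization.** Section 2 specifies the model, and Section 3 presents the main results. Section 4 examines the distributional assumptions, and Section 5 concludes. The longer proofs are in the appendices.

## 2. Modeling Setup

### 2.1 Model Description

Customer $j$ arrives at the epoch $a_j$ of a Poisson process of rate $\lambda$, with service time $S_j$ and patience time $T_j$. The two sequences are i.i.d., independent of each other and of the arrivals. Service times have cdf $G$, density $g$ and mean $1/\mu$. Patience times have cdf $F$ and finite mean $1/\theta$.

There are $s$ servers. At each time $v$, SRPT assigns them to the customers with the smallest remaining service times $r_j(v)$. A customer who is denied a server abandons once her accumulated wait has reached $T_j$. We allow $T_j=0$, and take all paths to be right-continuous. No customer stays longer than $S_j+T_j$. Comparison with an infinite-server queue therefore shows that the system regenerates, with finite mean cycle length, and has a stationary version.

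When $F$ has a density $f$, let $h=f/(1-F)$ on $\{F<1\}$. We use the following conditions only where stated:

- **(U)** $h\le\bar\theta$ for some $0<\bar\theta<\infty$.
- **(L)** $h\ge\underline\theta$ for some $\underline\theta>0$.

Exponential and hyperexponential distributions satisfy both. Erlang, lognormal and Pareto distributions satisfy (U).

A policy is *admissible* if its schedule is jointly stationary with the input and does not anticipate patience times. Under (L), the latter means the following: given all arrival and service times and the history so far, a waiting customer with accumulated wait $w$ abandons at rate $h(w)$. Preemption, idling and knowledge of future arrivals are allowed. SRPT is admissible.

### 2.2 Many-Server Overloaded Regime

Fix $G$, $F$ and $\rho=\lambda/(s\mu)>1$, and let $\lambda\to\infty$. Define $\tau$ and $p$ by
$$\lambda E[S;S\le\tau]=s,\qquad p=G(\tau).$$
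Except in Proposition 4, **we assume that $g$ is continuous and positive at $\tau$.** The letters $c,C$ denote positive constants that do not depend on $\lambda$ or on the policy. Bounds are asserted for all large $\lambda$.

We will repeatedly use the function
$$\phi(\ell)=s+\lambda E(\ell-S)^+-\lambda p\ell=\lambda\int_\tau^\ell (G(y)-p)\,dy. \tag{1}$$
It is nonnegative, with $\phi(0)=s$ and $\phi(\tau)=0$. Moreover, $\phi(\ell)\le C\lambda(\ell-\tau)^2$ for all $\ell\geq 0$, and $\phi(\ell)\ge c\lambda(\ell-\tau)^2$ on $[0,6\tau]$.

For a tagged customer in steady state, let Serv and Ab be the events that she completes service and that she abandons. Let $W$ be her total wait. The throughput gap and the event that the threshold rule fails are
$$\Delta=\lambda p-\lambda P(\mathrm{Serv}),\qquad \mathcal M=\{S\le\tau,\mathrm{Ab}\}\cup\{S>\tau,\mathrm{Serv}\}.$$

## 3. Asymptotic Analysis

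### 3.1 Two Descriptions of the Throughput

The first description is a quantitative form of the work-conservation argument in [5]. Let $B$ be the stationary number of customers in service with remaining time at most $\tau$. Let $R$ be the tagged customer's remaining time when she leaves.

**Proposition 1.** *Under any admissible policy,*
$$\tau\Delta=E[s-B]+\lambda E[(\tau-R)^+;\mathrm{Ab}]\ \ge\ \lambda E[|S-\tau|;\mathcal M]. \tag{2}$$
*Consequently, $P(\mathcal M)\le C\sqrt{\Delta/\lambda}$. If $ET^2<\infty$, then also $E[T;\mathcal M]\le C\sqrt{\Delta/\lambda}$.*

*Proof.* A customer contributes to $B$ for a time $\min(S,\tau)-\tau+(\tau-R)^+$. We have $\lambda E\min(S,\tau)=s+\lambda\tau(1-p)$, and $R=0$ on Serv. Little's law now gives the equality.

The number in service with remaining time above $\tau$ is at most $s-B$, and its mean is at least $\lambda E[(S-\tau)^+;\mathrm{Serv}]$. Since $R\le S$, the inequality follows.

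Finally, for $Y=1$ or $Y=T$, and any $\epsilon>0$,
$$E[Y;\mathcal M]\le \epsilon^{-1}E[|S-\tau|;\mathcal M]+E[Y;|S-\tau|<\epsilon Y]\le \frac{\tau\Delta}{\lambda\epsilon}+C\epsilon EY^2. \tag{3}$$
Optimize over $\epsilon$. ∎

The second description holds path by path. Let $D(u,t]$ count service completions in $(u,t]$. Fix a horizon $H$. For a real vector $x$, let $N(x)$ count the customers whose interval $[a_j,a_j+S_j)$ lies in $(0,H)$ and contains no coordinate of $x$. Put $\tilde N(x)=N(x)-\nu(x)$, where $\nu(x)=EN(x)$ for deterministic $x$.

A partition $0=t_0<\dots<t_m=H$, with steps $\ell_k=t_k-t_{k-1}$, is assigned the cost $K(t)=sm+N(t)$. Since $\nu(t)=\lambda\sum_kE(\ell_k-S)^+$,
$$K(t)=\lambda pH+\sum_k\phi(\ell_k)+\tilde N(t). \tag{4}$$

**Proposition 2.** *Under SRPT, for any patience times, $D(0,H]\ge\min_t K(t)-s$.*

*Proof.* Fix a time $e>0$, and let $N(u,e)=\#\{j:a_j>u,\ a_j+S_j\le e\}$. Call $v\in(0,e)$ *critical* if some customer abandons at $v$ with $v+r_j(v)\le e$, or waits at $v$ with $v+r_j(v)=e$.

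The projected completion time $v+r_j(v)$ is constant during service and increases during waiting. Hence each customer causes at most one critical time, and there are finitely many. If a customer's projected completion time is at most $e$ at some time $v>0$, she either completes by $e$ or causes a critical time in $[v,e)$.

If there is no critical time, then $D(0,e]\ge N(0,e)$. Otherwise, let $u$ be the last one. The customer who causes it is denied service, so $s$ others are in service at $u$ with remaining times at most $e-u$. They all complete by $e$, as do the later arrivals counted by $N(u,e)$. Thus $D(u,e]\ge s+N(u,e)$.

Start with $e=H$ and repeat with $u$ in place of $e$. Each repetition accounts for at least $s$ completions, so the procedure stops. Adding the inequalities proves the claim. ∎

### 3.2 Rates of Convergence in the SRPT Queue

**Theorem 1.**

*(a) Under SRPT, $\Delta\le C\lambda^{1/3}\log\lambda$ for every patience distribution, with $C$ independent of $F$.*

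*(b) Under SRPT and (U), $\Delta\le C\lambda^{1/3}$.*

*(c) Under (L), every admissible policy has $\Delta\ge c\lambda^{1/3}$.*

The proof is in Appendix A. Parts (b) and (c) give the following strengthening of asymptotic throughput optimality.

**Corollary.** *Under (U) and (L), the throughput of SRPT and the supremum of the throughput over admissible policies are both $\lambda G(\tau)-\Theta(\lambda^{1/3})$.*

The next result gives a rate for each of the four parts of the main theorem of [5].

**Theorem 2.** *Consider SRPT. Let $\epsilon_\lambda=\lambda^{-1/3}$ if (U) holds, and $\epsilon_\lambda=\lambda^{-1/3}\sqrt{\log\lambda}$ otherwise. In (b)–(d), assume $ET^2<\infty$. In (b) and (d), assume also $\liminf_{t\downarrow0}F(t)/t>0$.*

*(a) $P(\mathrm{Ab}\mid S\le\tau)$ and $P(\mathrm{Serv}\mid S>\tau)$ are $O(\epsilon_\lambda)$.*

*(b) $E[W\mid\mathrm{Serv}]$ and $E[W\mid S\le\tau]$ are $O(\epsilon_\lambda)$.*

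*(c) $E[W\mid\mathrm{Ab}]$ and $E[W\mid S>\tau]$ equal $1/\theta+O(\epsilon_\lambda)$.*

*(d) $EW=(1-G(\tau))/\theta+O(\epsilon_\lambda)$.*

*Under (U) and (L), all these assumptions hold. In that case, both probabilities in (a), $E[W\mid S\le\tau]$, and $1/\theta-E[W\mid S>\tau]$ are $\Theta(\lambda^{-1/3})$.*

The proof is in Appendix B. For exponential patience, $P(\mathrm{Ab})=\theta EW$, so the error in (d) is exactly $\Delta/(\lambda\theta)=\Theta(\lambda^{-2/3})$.

## 4. The Role of the Distributional Assumptions

### 4.1 The Effect of the Patience-Time Distribution

The limits in [5] depend on patience only through its mean. The order of the gap is likewise the same for all distributions satisfying (U) and (L). It changes, however, when customers cannot wait at all.

**Proposition 3.** *If $T\equiv0$, every admissible policy has $\Delta\ge c\lambda^{1/3}\log\lambda$. In particular, SRPT has $\Delta=\Theta(\lambda^{1/3}\log\lambda)$.*

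The proof is in Appendix C. Thus the uniform bound in Theorem 1(a) cannot be improved.

### 4.2 The Effect of the Service-Time Distribution

The exponent is determined by the behavior of $G$ near $\tau$.

**Proposition 4.** *Assume (U) and (L). In place of the assumption on $g$, suppose that $c|x-\tau|^a\le|G(x)-p|\le C|x-\tau|^a$ near $\tau$, for some $a>0$. Then the gap of SRPT and the infimum of the gap over admissible policies are both $\Theta(\lambda^{a/(2a+1)})$.*

The proof is in Appendix D. The exponent tends to $1/2$ as $a\to\infty$, so some assumption at $\tau$ is necessary for Theorem 1.

## 5. Conclusions

Under (U) and (L), SRPT violates the threshold rule for a fraction of customers of order $\lambda^{-1/3}$. Its throughput gap is of order $\lambda^{1/3}$, the smallest order any admissible policy can attain. We have not identified the leading constants, or whether SRPT attains the best one. We also leave open whether the logarithm is needed for common distributions with unbounded hazard rates, such as the uniform.

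## Appendix A. Proof of Theorem 1

### A.1 Arbitrary Patience Times

Put $H=\lambda$ and $\delta=\lambda^{-1/3}$, so that $\lambda\delta^2=\delta^{-1}$. We show that, with probability at least $1-1/\lambda$,
$$\min_tK(t)\ge\lambda pH-CH\delta^{-1}\log\lambda. \tag{5}$$
Since $ED(0,H]=H(\lambda p-\Delta)$, part (a) then follows from Proposition 2. Patience times play no role in (5).

**Step 1: reduction to short steps.** By Poisson tail bounds, the following all hold outside an event of probability $o(1/\lambda)$.

1. At most $2\lambda H$ customers arrive in $(0,H]$.
2. Every multiple of $2\tau$ in $[0,H]$ lies in at least $s$ intervals $[a_j,a_j+S_j)$ with $S_j\le2\tau$. (The mean number is $\lambda E[S;S\le2\tau]\ge(1+c)s$.)
3. Every cell $[k/\lambda,(k+1)/\lambda]$ meeting $[0,H]$ contains at most $\delta^{-1}$ of the points $a_j$ and $a_j+S_j$.

Let $n=2^I$ be the least power of two that is at least $1+2\lambda H/s$. Then $n=\Theta(H)$ and $I=\Theta(\log\lambda)$. By property 1 and comparison with the one-step partition, a minimizer of $K$ has at most $n$ steps. Choose one with the most steps.

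A step longer than $6\tau$ would contain a multiple of $2\tau$ at distance at least $2\tau$ from both ends. By property 2, inserting this point would not increase $K$. Hence all steps are at most $6\tau$.

Append steps of length $\tau$ until there are $n$ steps. This leaves the right side of (4) unchanged. With $y_k=(\ell_k-\tau)/\delta$, we obtain
$$\min K-\lambda pH\ge c\delta^{-1}\|y\|_2^2+\tilde N(t).$$
It suffices to show that, outside a further event of probability $o(1/\lambda)$,
$$-\tilde N(t)\le C\delta^{-1}\big(nI+\sqrt{nI}\,\|y\|_2\big) \tag{6}$$
for every $t$ with $t_0=0$ and $n$ steps in $[0,6\tau]$. Minimizing over $\|y\|_2$ then gives (5).

**Step 2: a deviation bound.** An interval containing exactly one of $x_k,x_k'$ has an endpoint between them. So, for deterministic $x,x'$, the variable $N(x')-N(x)$ is a difference of independent Poisson variables of total mean at most $2\lambda\|x-x'\|_1$. For $0<\beta\le1$ and $u>0$, Chernoff's bound gives
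$$P\big(\tilde N(x')-\tilde N(x)>2\beta\lambda\|x-x'\|_1+u/\beta\big)\le e^{-u}. \tag{7}$$

**Step 3: dyadic approximations.** For $0\le i\le I$, let $y^i$ be obtained by averaging $y$ over consecutive blocks of length $2^i$. The vectors $d^i=y^i-y^{i+1}$ are mutually orthogonal projections of $y$, so
$$\sum_{i<I}\|d^i\|_1\le\sqrt{nI}\,\|y\|_2. \tag{8}$$

Define $t^i$ as follows. At indices $k$ divisible by $2^i$, round $t_k-k\tau$ down to a multiple of $2^i\delta$. Interpolate linearly, and add back $k\tau$. On each block the steps of $t^i$ equal $\tau+\delta\zeta$, for an integer $\zeta$ within $1$ of the value of $y^i$. These integers form a code $\zeta^i$ of length $n2^{-i}$. Each entry lies in a fixed set of at most $10\tau/\delta+3\le\lambda$ integers.

Write $\mathrm{TV}(\zeta)=\sum_k|\zeta_{k+1}-\zeta_k|$. Since $y^I$ is constant and $d^l$ is constant on blocks of length $2^l$,
$$\mathrm{TV}(\zeta^i)\le 2n2^{-i}+2\sum_{i\le l<I}2^{-l}\|d^l\|_1. \tag{9}$$
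The partial sums of $d^i$ vanish at multiples of $2^{i+1}$. Accounting also for rounding,
$$\|t^i-t^{i+1}\|_1\le2^{i+1}\delta\,(n+\|d^i\|_1). \tag{10}$$

**Step 4: summing over scales.** Over codes of length $r$, we have $\sum_\zeta e^{-\mathrm{TV}(\zeta)}\le\lambda3^r$. Apply (7) to every pair of codes $\zeta,\zeta'$ at levels $i,i+1$, with
$$\beta=\delta2^{-i},\qquad u=\mathrm{TV}(\zeta)+\mathrm{TV}(\zeta')+2n2^{-i}+4\log\lambda.$$
The failure probabilities sum to at most $\lambda^{-2}$ per level. Outside these events, (9) and (10) give, for all $t$,
$$\tilde N(t^{i+1})-\tilde N(t^i)\le C\delta^{-1}\Big(n+2^i\log\lambda+\sum_{i\le l<I}2^{i-l}\|d^l\|_1\Big).$$
By (8), the sum over $i<I$ is bounded by the right side of (6).

Two terms remain. First, $t^I$ takes at most $\lambda$ values, and for each of them $N$ is Poisson with mean at most $\lambda^2$. Thus $-\tilde N(t^I)\le\lambda^{4/3}\le Cn/\delta$ for all $t$, except with probability at most $\lambda e^{-\lambda^{2/3}/2}$.

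Second, let $t^*$ be $t$ rounded down to multiples of $1/\lambda$. Property 3 gives $|\tilde N(t)-\tilde N(t^*)|\le n/\delta+2n$. There are at most $e^{Cn\log\lambda}$ pairs $(t^*,t^0)$, and each has $\|t^*-t^0\|_1\le n\delta$. Apply (7) with $\beta=\delta$ and $u$ a large multiple of $n\log\lambda$. This gives $\tilde N(t^0)-\tilde N(t^*)\le CnI/\delta$ for all pairs, except with probability at most $\lambda^{-2}$.

Adding these bounds proves (6). ∎

### A.2 Bounded Hazard Rate

Start the system empty, and write $D(v)=D(0,v]$. Let $Z_v(\ell)$ count the customers present at time $v$ with remaining time at most $\ell$. Under SRPT, exactly $Q(\ell)=(Z_v(\ell)-s)^+$ of them are waiting.

Fix $b\in[1/\lambda,1/2]$, and put $z=1-b$ and $\kappa(\ell)=e^{-b\phi(\ell)}$. Define
$$L(v)=\int_v^\infty z^{D(v)+Z_v(t-v)}\,e^{b\lambda pv}\,\kappa(t-v)\,dt,\qquad Y(v)=z^{D(v)}e^{b\lambda pv}.$$
The integral is finite because $\phi$ grows linearly. The exponent of $z$ counts the customers whose actual or projected completion time is at most $t$. It is unaffected by service and by service completions. Writing $\ell=t-v$, the drift of $L$ therefore has four parts.

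*Arrivals and the deterministic factor.* An arrival with $S\le\ell$ multiplies the integrand by $z$, which contributes the relative drift $-b\lambda G(\ell)$. By (1), the factor $e^{b\lambda pv}\kappa(t-v)$ has logarithmic derivative $b\lambda G(\ell)$ in $v$. These cancel.

*The lower limit of integration.* This contributes $-Y\kappa(0)=-Ye^{-bs}$.

*Waiting.* Let $r_1\le r_2\le\cdots$ be the remaining times of the waiting customers. Their projected completion times move right at unit speed. Since $\kappa(r)=\int_r^\infty b\phi'\kappa\,d\ell$, this contributes
$$Yz^s\sum_j(z^{j-1}-z^j)\kappa(r_j)=Yz^s\int_0^\infty(1-z^{Q})\,b\phi'\kappa\,d\ell.$$

*Abandonment.* The integrand is multiplied by $1/z$ at rate at most $\bar\theta Q(\ell)$. This contributes at most $Yz^s\int_0^\infty\bar\theta\, bQz^{Q-1}\kappa\,d\ell$.

Because $\int_\tau^\infty b\phi'\kappa\,d\ell=1$, the total drift is at most
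$$Y\Big[-e^{-bs}+z^s\Big(1+\int_0^\infty\psi\kappa\,d\ell\Big)\Big], \tag{11}$$
where, with $x=b|\phi'(\ell)|$,
$$\psi(\ell)=\begin{cases}\bar\theta bQz^{Q-1}-x(1-z^Q),&\ell<\tau,\\ (\bar\theta bQ/z-x)z^Q,&\ell>\tau.\end{cases}$$

In both cases $\psi\le\bar\theta e^{-x/(2\bar\theta)}$. For $\ell<\tau$, the inequality $bQz^{Q-1}\le1-z^Q$ gives $\psi\le(\bar\theta-x)^+$, which suffices. For $\ell>\tau$, put $y=bQ$. Then
$$\psi\le(2\bar\theta y-x)^+e^{-y}\le2\bar\theta e^{-1-x/(2\bar\theta)}.$$
Hence
$$\int_0^\infty\psi\kappa\,d\ell\le J:=\bar\theta\int_0^\infty \exp\Big(-\frac{b\lambda|G(\ell)-p|}{2\bar\theta}\Big)\kappa(\ell)\,d\ell\le\frac{C}{b\lambda}. \tag{12}$$
For the last inequality, use $\kappa\le1$ and $|G(\ell)-p|\ge c|\ell-\tau|$ in a fixed neighborhood of $\tau$. Outside it, the exponential is at most $e^{-cb\lambda}$, and $\int\kappa\le\int e^{-\phi/\lambda}\le C$.

Since $z^s\le e^{-bs-b^2s/2}$, the expression (11) is nonpositive whenever
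$$J\le b^2s/2. \tag{13}$$
By (12), this holds for $b=C_1\lambda^{-2/3}$ with $C_1$ large enough. Then $L$ is a nonnegative local supermartingale, so $\sup_vL(v)<\infty$ almost surely.

Let $X(v)$ be the number of customers present. Then $L(v)\ge z^{D(v)+X(v)}e^{b\lambda pv}\int\kappa$. By regeneration, $X(v)/v\to0$ and $D(v)/v\to\lambda p-\Delta$. Taking logarithms gives
$$\lambda p-\Delta\ge\frac{\lambda pb}{-\log(1-b)}\ge\lambda p(1-b).$$
Thus $\Delta\le\lambda pb\le C_1\lambda^{1/3}$. ∎

### A.3 The Lower Bound

**Lemma.** *Under (L), for every admissible policy and every positive integer multiple $H$ of $\tau$,*
$$c\sqrt{\lambda H}\le H\Delta+\lambda P(\mathcal M)+\sqrt\lambda, \tag{14}$$
*where $c$ does not depend on $H$.*

*Proof.* Let $\omega=2\pi/\tau$. Define $\chi(r)=(e^{i\omega r}-1)/(i\omega)$ on $[0,\tau]$, and $\chi=0$ elsewhere. This function is 1-Lipschitz, and $|\chi(r)|\le(\tau-r)^+$. In the stationary system, put
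$$U(v)=\sum_{j\text{ present}}\chi(r_j(v)),\qquad \Gamma=E\sum_{j\text{ waiting}}(\tau-r_j)^+.$$
Waiting customers abandon at rate at least $\underline\theta$. Together with (2), this gives
$$\underline\theta\,\Gamma\le\lambda E[(\tau-R)^+;\mathrm{Ab}]\le\tau\Delta,\qquad \underline\theta E[W;S\le\tau]\le P(\mathcal M). \tag{15}$$

*Evolution of $U$.* Consider the term $e^{i\omega v}\chi(r_j(v))$. During service, its derivative is $-e^{i\omega v}$ if $r_j<\tau$, and zero if $r_j>\tau$. During waiting, its derivative has modulus at most $\omega(\tau-r_j)^+$. It jumps by at most $(\tau-r_j)^+$ at abandonment, and does not jump at completion.

Since $\int_0^He^{i\omega v}dv=0$, the total contribution of service is $\int_0^He^{i\omega v}(s-B(v))\,dv$. Arrivals contribute
$$\Sigma=\sum_{0<a_j\le H}e^{i\omega a_j}\chi(S_j).$$
As $e^{i\omega H}=1$, (2) and (15) yield
$$E|U(H)-U(0)-\Sigma|\le H(\tau\Delta+\omega\Gamma)\le CH\Delta. \tag{16}$$

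The Poisson sum $\Sigma$ has mean zero and $E|\Sigma|^2=\lambda HE|\chi(S)|^2$, where $E|\chi(S)|^2>0$. Also, $E|\Sigma|^4\le3(E|\Sigma|^2)^2+\lambda H\tau^4$. By Hölder's inequality,
$$E|\Sigma|\ge (E|\Sigma|^2)^{3/2}(E|\Sigma|^4)^{-1/2}\ge c\sqrt{\lambda H}. \tag{17}$$

*Size of $U$.* Compare $U$ with
$$U^0(v)=\sum_{a_j\le v,\ S_j\le\tau}\chi(a_j+S_j-v).$$
This is a stationary Poisson sum with variance at most $\tau^2s$. By Campbell's formula, $E|U(0)-U^0(0)|$ is at most $\lambda$ times the expected time integral of the absolute difference between one customer's two contributions.

For a customer with $S\le\tau$, the two arguments of $\chi$ differ by at most $W$ while she is present. She stays at most $W$ beyond $a_j+S_j$. Her integral is therefore at most $2\tau W+\tau^2\mathbf 1(\mathrm{Ab})$.

A customer with $S>\tau$ contributes only to $U$. Her integral over periods of service is at most
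$$\tau(\tau-R)^+=\tau^2\mathbf 1(\mathrm{Serv})+\tau(\tau-R)^+\mathbf 1(\mathrm{Ab}).$$
The waiting periods of such customers add at most $\Gamma$ to $E|U(0)-U^0(0)|$. Using (15) and stationarity, we conclude that
$$E|U(H)-U(0)|\le C\big(\sqrt\lambda+\lambda P(\mathcal M)+\Delta\big).$$
Combining this with (16), (17) and $H\ge\tau$ proves (14). ∎

To prove part (c), take $H=\tau\lceil\lambda^{1/3}\rceil$ and write $\Delta=x\lambda^{1/3}$. By Proposition 1, $\lambda P(\mathcal M)\le C\sqrt x\,\lambda^{2/3}$. Dividing (14) by $\lambda^{2/3}$ gives $c\le C(x+\sqrt x)+\lambda^{-1/6}$. Hence $x$ is bounded away from zero. ∎

## Appendix B. Proof of Theorem 2

*Upper bounds.* Proposition 1 and Theorem 1 give $P(\mathcal M)=O(\epsilon_\lambda)$, which proves (a). If $ET^2<\infty$, they also give $E[T;\mathcal M]=O(\epsilon_\lambda)$.

We have $W\le T$, with equality on Ab. The symmetric difference of Ab and $\{S>\tau\}$ is $\mathcal M$. So both $E[W;\mathrm{Ab}]$ and $E[W;S>\tau]$ are within $E[T;\mathcal M]$ of $(1-p)/\theta$. Since $P(\mathrm{Ab})=1-p+\Delta/\lambda$, part (c) follows.

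Let $V\in[0,\infty]$ be the total wait that the tagged customer would have if she alone were infinitely patient. Then $(S,V)$ is independent of $T$, $W=\min(V,T)$, and she abandons if $T<V$. The assumption on $F$ near zero gives $P(T<v)\ge c\min(v,1)$. Therefore
$$E[W\mid S,V]\le\min(V,1/\theta)\le CP(\mathrm{Ab}\mid S,V),$$
and $E[W;S\le\tau]\le CP(\mathcal M)$. Also, $E[W;\mathrm{Serv}]\le E[W;S\le\tau]+E[T;\mathcal M]$. This proves (b), and (d) follows from (b) and (c).

*Lower bounds.* Assume (U) and (L), and take $H=\tau\lceil\gamma\lambda^{1/3}\rceil$ in (14). The left side is at least $c\sqrt\gamma\,\lambda^{2/3}$, while $H\Delta\le C\gamma\lambda^{2/3}$. A small fixed $\gamma$ thus gives $P(\mathcal M)\ge c\lambda^{-1/3}$. Since
$$P(\mathrm{Ab},S\le\tau)-P(\mathrm{Serv},S>\tau)=\Delta/\lambda=O(\lambda^{-2/3}),$$
both probabilities are at least $c\lambda^{-1/3}$. Finally, conditioning on $(S,V)$ and using (U) gives
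$$\bar\theta E[W;S\le\tau]\ge P(\mathrm{Ab},S\le\tau),\qquad \bar\theta E[T-W;S>\tau]\ge P(\mathrm{Serv},S>\tau).$$
These are the two remaining bounds. ∎

## Appendix C. Proof of Proposition 3

We use two known results.

- **Curves in a Brownian potential** [11, Lemma 1 and Theorem 2]. Let $\mathsf B_k$ be independent two-sided Brownian motions. Over real vectors with $\xi_0=\xi_n=0$, the function
$$\mathcal A(\xi)=\sum_{k=1}^{n-1}\mathsf B_k(\xi_k)-\frac12\sum_{k=1}^n(\xi_k-\xi_{k-1})^2$$
almost surely has a unique maximizer $\xi^*$. As $n\to\infty$ through powers of two, $\mathcal A(\xi^*)/(n\log n)$ converges in probability to a positive constant.

- **The Komlós–Major–Tusnády approximation** [7, Section 7.5]. For $u\ge2$, a centered unit-rate Poisson process and a Brownian motion can be coupled so that their expected maximal distance on $[0,u]$ is at most $C\log u$.

When $T\equiv0$, a served customer occupies a server throughout $[a_j,a_j+S_j)$. At most $s$ such intervals contain any given point. Hence $D(0,H]\le K(t)$ for every partition, including a random one.

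Let $n$ be a power of two of order $\lambda^{1/7}$, and let $H=n\tau$. Fix $\eta\in(0,\tau/4)$ such that $q=G(\tau-2\eta)-G(2\eta)>0$. We use partitions $t_k=k\tau+x_k$ with $|x_k|\le\eta$ and $x_0=x_n=0$.

For $0<k<n$, let group $k$ consist of the customers with $a_j\in(k\tau-\eta,k\tau+\eta]$ and $S_j\in(2\eta,\tau-2\eta)$. Such a customer is counted in $N(t)$ exactly when $a_j>t_k$. Let $\Pi_k$ be the centered two-sided counting process of the times $a_j-k\tau$ in group $k$, with $\Pi_k(0)=0$. These are independent centered Poisson processes of rate $\lambda q$ on $[-\eta,\eta]$.

We will choose $x$ independently of the customers outside the groups. Their contribution to $\tilde N(t)$ then has mean zero. Choose $C_0$ with $\phi(\ell)\le C_0\lambda(\ell-\tau)^2/2$. By (4),
$$H\Delta\ge E\Big[\sum_k\Pi_k(x_k)-\frac{C_0\lambda}{2}\sum_k(x_k-x_{k-1})^2\Big]. \tag{18}$$

Define $\delta$ and $A$ by $A=\sqrt{\lambda q\delta}=C_0\lambda\delta^2$. Then $\delta=\Theta(\lambda^{-1/3})$ and $A=\Theta(\lambda^{1/3})$. Couple each $\Pi_k$ with a Brownian motion $\mathsf B_k$, independently of everything else, so that
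$$E\sup_{|\xi|\le\eta/\delta}|\Pi_k(\delta\xi)-A\mathsf B_k(\xi)|\le C\log\lambda.$$

Let $M=\max_k|\xi_k^*|$. Since $\mathcal A(\xi^*)\ge0$,
$$\frac{M^2}{2n}\le(1+M)\sum_k\sup_y\frac{|\mathsf B_k(y)|}{1+|y|}.$$
Each supremum has finite mean, so $EM\le Cn^2$. Hence $P(M>\eta/\delta)\le Cn^2\delta\to0$.

Set $x=\delta\xi^*$ if $M\le\eta/\delta$, and $x=0$ otherwise. Then (18) gives
$$n\tau\Delta\ge A\,E[\mathcal A(\xi^*);M\le\eta/\delta]-Cn\log\lambda\ge cn\lambda^{1/3}\log\lambda.$$
The matching upper bound for SRPT is Theorem 1(a). ∎

## Appendix D. Proof of Proposition 4

Appendix A.2 uses the assumption on $g$ only in (12), which now becomes $J\le C(b\lambda)^{-1/a}$. Condition (13) therefore holds with $b\lambda=C_1\lambda^{a/(2a+1)}$ for large $C_1$. The bound $\Delta\le\lambda pb$ gives the upper estimate for SRPT.

The proofs of (2) and (14) do not use the assumption on $g$. With $Y=1$, the last term in (3) becomes $C\epsilon^a$, so $P(\mathcal M)\le C(\Delta/\lambda)^{a/(a+1)}$. Write $\Delta=x\lambda^{a/(2a+1)}$, and take $H=\tau\lceil\lambda^{1/(2a+1)}\rceil$ in (14). Dividing by $\lambda^{(a+1)/(2a+1)}$ gives
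$$c\le C\big(x+x^{a/(a+1)}\big)+o(1).$$
Thus $x$ is bounded away from zero, uniformly over admissible policies. ∎
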